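# Martingale transport with a local volatility reference and related forward–backward systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the martingale Benamou–Brenier problem when the reference is a general uniformly elliptic local volatility model. On the line, any two square integrable laws in convex order are joined by a unique martingale whose volatility is closest to the reference. It is a Markov diffusion, and on each irreducible component its volatility comes from a smooth solution of the dual equation. The same holds in every dimension for compactly supported laws in strict convex order. To our knowledge, such a description was available only for references that reduce to Brownian or geometric Brownian motion. The optimiser is built from a backward quasilinear equation and a forward diffusion whose end laws are matched by Schauder's theorem. The same system yields an equilibrium of Kyle's model in which the intensity of noise trading depends on the price.

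## 1. Introduction

This paper identifies the martingale that has prescribed initial and terminal laws and stays closest to a given local volatility model. For laws $\mu,\nu$ on $\mathbb R^d$ in convex order and a reference volatility $\sigma(t,x)$, the problem is to minimise

$$\mathbb E\int_0^1|\eta_t-\sigma(t,N_t)|^2dt\quad\text{over}\quad dN_t=\eta_t\,dB_t,\quad N_0\sim\mu,\quad N_1\sim\nu. \tag{1.1}$$

In finance, $\mu$ and $\nu$ are implied by option prices at two maturities, and $\sigma$ is the modeller's prior.

For constant $\sigma$, this is the martingale Benamou–Brenier problem of [5, 19]. Its solution is unique, and for irreducible marginals it is a Bass martingale: the conditional expectation of a monotone function of Brownian motion [5, 6]. A change of numéraire extends this description to geometric Brownian motion [7, 11]. Fixed-point schemes for Bass martingales are studied in [2, 15], and for non-Gaussian increments in [1].

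For other references much less is known. Duality holds for very general costs [23], calibration algorithms are built on the formal optimality conditions [17], and partial marginal constraints are treated in [13]. These works do not show that, under full marginal constraints, the optimality conditions have a classical solution. The difficulty is structural. For constant $\sigma$, a Legendre transform turns the dual equation into the heat equation [21], and the process underlying the optimiser is Brownian motion. For general $\sigma$, the equation remains nonlinear and the underlying process depends on its solution.

Çetin and Danilova [12] met a similar circularity in a model of insider trading with risk averse market makers. They treated the terminal law of a forward diffusion as the unknown. A quantile transform turned that law into the terminal condition of a backward equation, whose solution gave the drift of the diffusion. A Gaussian density bound, independent of the input, then made Schauder's theorem applicable.

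We carry their scheme over to (1.1), which requires two changes. First, the unknown enters the diffusion coefficient, so their Girsanov bound is unavailable. On the line we use Aronson's estimates, since the generator turns out to be in divergence form. In higher dimensions we use interior estimates and Brenier's map. Second, the initial law of the diffusion is also unknown, and no compact set is known in advance to contain it. We relax the initial constraint and remove the relaxation by a covariance bound.

Section 2 sets up the problem. Section 3 derives the forward–backward system and gives a sufficient condition for optimality. Section 4 solves the system. Section 5 deduces the solution of (1.1) and the Kyle equilibrium, and Section 6 concludes.

## 2. The transport problem

Let $J\subset\mathbb R^d$ be open and convex. Let $\mu\le_c\nu$ be probability measures in convex order with $\nu(J)=1$. Write $I$ for the interior of the convex hull of $\operatorname{supp}\nu$, and $A:B=\operatorname{tr}(AB^\top)$. The letter $K$ denotes constants that may change from line to line.

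**Assumption 2.1.** The $d\times d$ matrix $\sigma$ and the scalar $k$ are smooth on $[0,1]\times J$. Moreover, $\sigma$, $\sigma^{-1}$ and $\nabla_xk$ are bounded.

In particular $|k|\le K(1+|x|)$. We put $a=\sigma\sigma^\top$.

**Definition 2.1.** $\mathcal M(\mu,\nu)$ is the class of martingales $dN_t=\eta_t\,dB_t$ with $N_0\sim\mu$ and $N_1\sim\nu$. Here $B$ is a $d$-dimensional Brownian motion on some filtered space satisfying the usual conditions. When $\nu$ is square integrable, $N$ is *optimal* if it maximises

$$\mathcal J(N)=\mathbb E\int_0^1F(t,N_t,\eta_t)\,dt,\qquad F(t,x,\eta)=\sigma(t,x):\eta-k(t,x).$$

The marginals determine $\mathbb E\int_0^1|\eta_t|^2dt$. Hence (1.1) is the case $k=|\sigma|^2/2$, which is admissible when $\sigma$ is also Lipschitz in $x$. Every $N\in\mathcal M(\mu,\nu)$ takes its values in $\bar I\cap J$.

For $d=1$, let $Q_\nu$ be the quantile function of $\nu$ and $C_\nu(z)=\int(x-z)^+\nu(dx)$. We work in one of two settings.

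* **(A)** $d=1$, $\nu$ is square integrable, $\mu(I)=1$, and $C_\mu<C_\nu$ on $I$.
* **(B)** $d\ge1$, $\operatorname{supp}\nu$ is a compact subset of $J$, and $\operatorname{supp}\mu\subset I$. In addition, $\int g\,d\mu<\int g\,d\nu$ for every lower semicontinuous convex $g$ that is finite and not affine on $I$.

Setting (A) is the usual irreducibility condition, and Corollary 5.1 removes it. Setting (B) includes the case where $\mu$ is a Dirac mass, for any $\nu$ whose support is compact in $J$ and spans $\mathbb R^d$ affinely.

## 3. Characterisation of the optimiser

We begin with a formal derivation, which only serves to motivate the system. Attach a multiplier $\psi(1,\cdot)$ to the constraint $N_1\sim\nu$. Dynamic programming suggests the equation and feedback control

$$\psi_t+k=\tfrac12\,a:(D^2\psi)^{-1},\qquad \eta^*=(D^2\psi)^{-1}\sigma. \tag{3.1}$$

Let $\Phi(t,\cdot)$ be the convex conjugate of $\psi(t,\cdot)$ and put $H=\nabla\Phi$. If $M$ has volatility $\eta^*(t,M_t)$, then $Y_t=\nabla\psi(t,M_t)$ satisfies $M_t=H(t,Y_t)$, and

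$$\Phi_t+\tfrac12a(t,H):D^2\Phi=k(t,H), \tag{3.2}$$

$$dY_t=\sigma(t,H(t,Y_t))\,dB_t+b(t,Y_t)\,dt,\qquad b_j=\tfrac12\partial_{x_j}a(t,H):D^2\Phi-\partial_{x_j}k(t,H), \tag{3.3}$$

$$M_0\sim\mu,\qquad M_1\sim\nu. \tag{3.4}$$

Differentiating (3.2) shows that $H$ is space-time harmonic for the diffusion (3.3). When $d=1$ this reads

$$H_t+\tfrac12\big(\sigma^2(t,H)H_y\big)_y-k_x(t,H)H_y=0. \tag{3.5}$$

Thus, on the line, the generator of $Y$ is in divergence form with bounded coefficients, however singular $H_y$ may be.

We close the section with a rigorous criterion for optimality. It makes no integrability assumption on $\psi$. In setting (A), the dual value is understood in the relaxed sense of [10].

**Proposition 3.1.** *Assume (A) or (B). Let $\psi$ be a smooth solution of (3.1) on $(0,1)\times I$ with $D^2\psi>0$. Suppose that $M\in\mathcal M(\mu,\nu)$ stays in $I$ on $[0,1)$ and has volatility $\eta^*(t,M_t)$. Then $\psi$ has finite limits $\psi_0,\psi_1$ on $I$ at $t=0,1$, the martingale $M$ is optimal, and $\mathcal J(M)=\mathcal D$, where*

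$$\mathcal D=\int_I(C_\nu-C_\mu)\,d\psi_1''+\int(\psi_1-\psi_0)\,d\mu\ \text{ in (A)},\qquad \mathcal D=\int\psi_1\,d\nu-\int\psi_0\,d\mu\ \text{ in (B)}.$$

*Every optimal $N$ satisfies $\eta_t=\eta^*(t,N_t)$ almost everywhere on $\{N_t\in I\}$.*

*Proof.* Extend $\psi(t,\cdot)$ to $\bar I\cap J$ by radial limits, so that it is convex and lower semicontinuous. Since $\psi_t\ge-k$,

$$\psi(s,x)\le\psi(t,x)+K(t-s)(1+|x|),\qquad s<t. \tag{3.6}$$

Hence the limit $\psi_1$ exists, is convex and lower semicontinuous, and is at least $-K(1+|x|)$. The limit $\psi_0$ exists on $I$ with values in $[-\infty,\infty)$. Completing the square gives

$$\psi_t+\tfrac12\eta\eta^\top:D^2\psi=F+R,\qquad R(t,x,\eta)=\tfrac12\big|(D^2\psi)^{1/2}(\eta-\eta^*)\big|^2. \tag{3.7}$$

*Step 1: A lower bound for $M$.* Fix $\varepsilon>0$. By (3.7), the process

$$\psi(t,M_t)-\psi(\varepsilon,M_\varepsilon)-\nabla\psi(\varepsilon,M_\varepsilon)\cdot(M_t-M_\varepsilon)-\int_\varepsilon^tF\,ds$$

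is a local martingale on $[\varepsilon,1)$. By (3.6) and convexity it is bounded below by an integrable variable, so it is a supermartingale. Lower semicontinuity and (3.6) give $\liminf_{t\to1}\psi(t,M_t)\ge\psi_1(M_1)$. Fatou's lemma therefore yields

$$\mathbb E[\psi_1(M_1)\mid\mathcal F_\varepsilon]\le\psi(\varepsilon,M_\varepsilon)+\mathbb E\Big[\int_\varepsilon^1F\,ds\,\Big|\,\mathcal F_\varepsilon\Big].$$

By (3.6), $\limsup_{\varepsilon\to0}\psi(\varepsilon,M_\varepsilon)\le\psi_0(M_0)$. Apply reverse martingale convergence to $\psi_1(M_1)\wedge n$ and let $n\to\infty$. We obtain

$$\mathbb E[\psi_1(M_1)\mid\mathcal F_0]\le\psi_0(M_0)+\mathbb E\Big[\int_0^1F\,ds\,\Big|\,\mathcal F_0\Big]. \tag{3.8}$$

In particular $\psi_0(M_0)>-\infty$ and $\psi_1(M_1)<\infty$ almost surely. By convexity, both functions are finite on $I$. By Dini's theorem, $\psi$ is continuous on $[0,1)\times I$.

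*Step 2: An upper bound for any $N$.* For $\theta\in(0,1)$, the martingale $N^\theta=(1-\theta)N_0+\theta N$ stays in $I$. Let $I_n\uparrow I$ be open sets with compact closure in $I$. Let $\tau_n$ be the exit time of $N^\theta$ from $I_n$, capped at $1-1/n$, so that $\tau_n\uparrow1$. On $\{N_0\in I_n\}$, Itô's formula and (3.7) give

$$\mathbb E\Big[\int_0^{\tau_n}(F+R)(t,N^\theta_t,\theta\eta_t)\,dt\,\Big|\,\mathcal F_0\Big]=\mathbb E[\psi(\tau_n,N^\theta_{\tau_n})\mid\mathcal F_0]-\psi_0(N_0).$$

By (3.6) and Jensen's inequality, the expectation on the right is at most

$$\mathbb E\big[\psi_1(N_1)+K(1-\tau_n)(1+\sup_t|N_t|)\,\big|\,\mathcal F_0\big].$$

Let $n\to\infty$ and then $\theta\to1$, using dominated convergence for $F$ and Fatou's lemma for $R$. Taking expectations,

$$\mathcal J(N)+\mathbb E\int_0^1R\,\mathbf 1_{\{N_t\in I\}}dt\le\mathbb E\big[\mathbb E[\psi_1(N_1)\mid\mathcal F_0]-\psi_0(N_0)\big]. \tag{3.9}$$

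*Step 3: The right side of (3.9) equals $\mathcal D$.* In (B) this is immediate, because $\psi_0$ is bounded on $\operatorname{supp}\mu$. In (A), for $x_0\in I$,

$$\psi_1(x)-\psi_1(x_0)-\psi_1'(x_0+)(x-x_0)=\int_I\big[(x-z)^+-(x_0-z)^+-\mathbf 1_{\{z\le x_0\}}(x-x_0)\big]\,\psi_1''(dz).$$

The integrand is nonnegative, and at $(x_0,x)=(N_0,N_1)$ it has mean $C_\nu(z)-C_\mu(z)$. Since $\psi_1-\psi_0\ge-K(1+|x|)$, Tonelli's theorem gives the claim.

Finally, (3.8) gives $\mathcal D\le\mathcal J(M)$. All the assertions now follow from (3.9). ∎

## 4. The main result and its proof

**Theorem 4.1.** *Assume (A) or (B). There exist a smooth solution $\Phi$ of (3.2) on $(0,1)\times\mathbb R^d$ and a continuous process $Y$ solving (3.3) with the following properties.*

1. *$D^2\Phi>0$, and each $H(t,\cdot)$ is a diffeomorphism of $\mathbb R^d$ onto $I$.*
2. *Solutions of (3.3) do not explode before time $1$, from any starting point.*
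3. *$M_t=H(t,Y_t)$ extends to a continuous martingale on $[0,1]$ satisfying (3.4).*

*In (B), $\Phi$ is smooth and property 1 holds on $[0,1)$. Moreover, $\Phi(t,\cdot)$ converges uniformly as $t\to1$ to a convex function $\varphi$, and $M_1=\nabla\varphi(Y_1)$.*

The two settings call for different estimates. In each we first collect the bounds that do not depend on the input and then apply Schauder's theorem.

### 4.1. Setting (A)

Choose $\Lambda$ with $\Lambda^{-1}\le\sigma^2\le\Lambda$ and $|k_x|\le\Lambda$. Let $\mathcal A$ be the set of measurable pairs $(A,c)$ on $(0,1)\times\mathbb R$ with $\Lambda^{-1}\le A\le\Lambda$ and $|c|\le\Lambda$. The operator $L=\frac12\partial_y(A\partial_y)-c\,\partial_y$ has a fundamental solution $p(s,y;t,z)$, $0\le s<t\le1$. We use the following facts from the Nash–Moser–Aronson theory [3]. The constants are uniform over $\mathcal A$.

**(K1)** $p$ is a continuous transition density. It is a weak solution of the backward equation in $(s,y)$ and of the adjoint equation in $(t,z)$, and

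$$\frac{e^{-K(z-y)^2/(t-s)}}{K\sqrt{t-s}}\le p(s,y;t,z)\le\frac{Ke^{-(z-y)^2/(K(t-s))}}{\sqrt{t-s}}.$$

**(K2)** (Harnack's inequality.) For $(t,y)$ in a compact subset of $(0,1)\times\mathbb R$ and $y_0$ in a bounded set, $p(t,y;1,z)\le Kp(0,y_0;1,z)$ for all $z$.

**(K3)** Every sequence of such kernels has a locally uniformly convergent subsequence. If the coefficients converge almost everywhere, the limit is the kernel of the limiting coefficients.

The last fact follows from the uniform Hölder estimate and the uniqueness of energy solutions.

Given $(A,c)\in\mathcal A$ and a nondecreasing $G:(0,1)\to\mathbb R$, let $U$ be uniform on $(0,1)$. Let $Y$ be the continuous Feller process with kernel $p$ and $Y_0=G(U)$. By (K1), $Y_1$ has a positive density $\rho$. Let $P$ be its distribution function. Following [12], put $h=Q_\nu\circ P$, so that $h(Y_1)\sim\nu$. Define

$$H(t,y)=\int p(t,y;1,z)h(z)\,dz\quad(0<t<1),\qquad m(u)=\int p(0,G(u);1,z)h(z)\,dz.$$

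**Lemma 4.1.**

1. *$H$ is a continuous, $I$-valued weak solution of $H_t+LH=0$. It is nondecreasing in $y$ and tends to the endpoints of $I$ as $y\to\pm\infty$. The process $H(t,Y_t)$, completed by $m(U)$ and $h(Y_1)$, is a continuous square integrable martingale.*
2. *Let $(A_n,c_n)\in\mathcal A$ and $G_n\to G$ almost everywhere. Along a subsequence, $H_n$ converges pointwise to an $I$-valued function and $m_n$ converges in $L^2$. If also $(A_n,c_n)\to(A,c)$ almost everywhere, the limits are $H$ and $m$.*
3. *If $G$ is bounded, then $\int_0^1(Q_\nu-m)G\,du\le K_0$, where $K_0$ depends only on $\Lambda$ and $\nu$.*

*Proof.* Average (K2) over $y_0=G(u)$, $u\in[\frac14,\frac34]$. This gives $p(t,y;1,\cdot)\le K\rho$, locally uniformly in $(t,y)$. Let a superscript $\ell$ indicate that $Q_\nu$ has been truncated to $[-\ell,\ell]$. Then

$$|H-H^\ell|\le K\|Q_\nu-Q_\nu^\ell\|_2\ \text{ locally},\qquad\|m-m^\ell\|_2\le\|Q_\nu-Q_\nu^\ell\|_2. \tag{4.1}$$

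Here $K$ depends on the data only through a bound for $G$ on $[\frac14,\frac34]$.

1\. By (4.1), $H$ is a locally uniform limit of weak solutions, so it is one. It takes values in $I$ because $p>0$ and $h$ is not constant.

Run two independent copies of $Y$ until they meet, and let them move together afterwards, as in [18]. This shows that the kernel is stochastically increasing in $y$, so $H$ is nondecreasing. Its limits follow from (K1) by monotone convergence in the quantile coupling.

The martingales $H^\ell(t,Y_t)$ are continuous on $[0,1]$ by (K1), since $Y_1$ is almost surely a continuity point of $h$. Doob's inequality passes this property to the limit.

2\. By (K3), we may assume that the kernels converge. The limit satisfies the bounds in (K1) and (K2). Then $\rho_n$ converges pointwise to a positive probability density, and $P_n$ converges by Scheffé's lemma. Hence $h_n$ converges outside a countable set. Dominated convergence gives the assertion for $H_n^\ell$ and $m_n^\ell$, and (4.1) removes the truncation.

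3\. Let $Q$ be the quantile function of $Y_1$. By (K1), $\|G-Q\|_2\le\|Y_1-Y_0\|_2\le K$. Moreover, $\mathbb E[Y_1h(Y_1)]=\int QQ_\nu$ and $\mathbb E[Y_0h(Y_1)]=\int Gm$. Thus

$$\int_0^1(Q_\nu-m)G\,du=\int_0^1(G-Q)Q_\nu\,du+\mathbb E[(Y_1-Y_0)h(Y_1)]\le2K\|Q_\nu\|_2.\qquad∎$$

The quantity in part 3 is closely related to the Bass functional of [8].

*Proof of Theorem 4.1 in setting (A).*

*Step 1: A constrained fixed point.* For $r>0$, let $\mathcal G_r\subset L^2(0,1)$ be the set of nondecreasing functions with values in $[0,r]$. It is convex and compact. Let $\Pi$ be the projection onto it, and define

$$T(A,c,G)=\big(\sigma^2(t,H),\ k_x(t,H),\ \Pi(G+Q_\mu-m)\big).$$

Give $\mathcal A$ the norm of $L^2(e^{-|y|}dt\,dy)$. Then $T$ maps the closed convex set $\mathcal A\times\mathcal G_r$ into itself. By Helly's theorem and Lemma 4.1(2), it is continuous and has precompact range. Schauder's theorem gives a fixed point, at which

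$$\int_0^1(Q_\mu-m)(\tilde G-G)\,du\le0\qquad\text{for all }\tilde G\in\mathcal G_r. \tag{4.2}$$

*Step 2: Bounds independent of $r$.* Put

$$D(u)=\int_u^1(Q_\mu-m),\qquad\Delta(u)=\int_u^1(Q_\nu-Q_\mu),\qquad\kappa=\int_0^1(Q_\mu-m)G.$$

The functions $Q_\mu$, $Q_\nu$ and $m$ have the same mean. Hence $D$ and $\Delta$ vanish at $0$ and $1$, and $\kappa=\int D\,dG$.

Taking $\tilde G=0$ and $\tilde G=r\mathbf 1_{(u,1)}$ in (4.2) gives $\kappa\ge0$ and $D\le\kappa/r$. Since $dG$ has mass at most $r$, it follows that $D=\kappa/r$ on its support. On each complementary interval $G$ is constant, so $m$ is constant and $D$ is concave there. Hence $D\ge0$ everywhere.

Convex order gives $\Delta\ge0$, and Lemma 4.1(3) reads $\int\Delta\,dG+\kappa\le K_0$. Therefore

$$0\le D\le K_0/r,\qquad\int\Delta\,dG\le K_0. \tag{4.3}$$

We claim that $\Delta>0$ on $(0,1)$. If $\Delta(u)=0$, then $x=Q_\nu(u)$ satisfies $C_\nu(x)=\int_u^1(Q_\mu-x)\le C_\mu(x)$. By (A), $x$ is an endpoint of $I$, so $Q_\nu=x$ on $(0,u)$ or on $(u,1)$. Then $\Delta(u)=0$ forces the same for $Q_\mu$, contradicting $\mu(I)=1$.

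*Step 3: Removing the constraint.* The system is invariant under translations in $y$. Translate the fixed points so that $G_r(\frac12)=0$. By (4.3), the functions $G_r$ are locally bounded on $(0,1)$, uniformly in $r$. Along a sequence $r\to\infty$, they converge almost everywhere to a finite $G$.

By Lemma 4.1(2), we may assume that $H_r$ converges pointwise to an $I$-valued function. The coefficients then converge as well. The same lemma identifies the limits of $H_r$ and $m_r$ with the functions $H$ and $m$ of the limiting data. Thus $H$ is a weak solution of (3.5), and (4.3) gives $m=Q_\mu$.

*Step 4: Regularity.* Weak solutions are locally Hölder continuous, so the coefficients of (3.5) are too. Interior Schauder estimates and bootstrapping show that $H$ is smooth [20, Chapters III–V].

The function $H_y\ge0$ solves a linear parabolic equation. If it vanished at a point, the strong maximum principle would make $H$ constant in $y$ at that time, contradicting Lemma 4.1(1). Hence $H(t,\cdot)$ is a diffeomorphism onto $I$.

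By (3.5), the form $H\,dy+\big(k(t,H)-\frac12\sigma^2(t,H)H_y\big)dt$ is closed. Any primitive $\Phi$ solves (3.2). The coefficients of $L$ are now smooth, and $L$ is the generator of (3.3). By the adjoint equation in (K1), the Markov process with kernel $p$ solves the corresponding martingale problem on $(0,1)$. Local uniqueness gives property 2, and Lemma 4.1(1) gives property 3. ∎

### 4.2. Setting (B)

Let $\mathcal C$ be the set of convex functions $\varphi$ on $\mathbb R^d$ with $\varphi(0)=0$ and all subgradients in $\bar I$. It is convex, and compact for the norm $\sup|\varphi(y)|/(1+|y|^2)$.

**Lemma 4.2.** *For $\varphi\in\mathcal C$, equation (3.2) has a unique solution, smooth on $[0,1)\times\mathbb R^d$, such that $\nabla\Phi\in\bar I$ and*

$$|\Phi(t,\cdot)-\varphi|\le K\sqrt{1-t},\qquad|D^j\Phi|\le K_j(1-t)^{(1-j)/2}\quad(j\ge1). \tag{4.4}$$

*The constants do not depend on $\varphi$. The solution is convex in $y$. It depends continuously on $\varphi$, together with its derivatives, locally uniformly on $[0,1)\times\mathbb R^d$. If the conjugate $\varphi^*$ is finite on $I$, then property 1 of Theorem 4.1 holds on $[0,1)$.*

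*Proof.* Modify $a$ and $k$ outside a neighbourhood of $\bar I$ so that all their derivatives are bounded and $a$ is uniformly elliptic. We use two classical facts about uniformly parabolic quasilinear equations [20, Chapter VI].

* For smooth data whose derivatives of positive order are bounded, there is a solution with the same property. Linear growth is harmless, since (3.2) does not contain $\Phi$ itself.
* The gradient has an interior Hölder estimate in terms of $\sup|\nabla\Phi|$. By Schauder theory, all higher derivatives then have interior bounds.

Mollify $\varphi$. Each directional derivative of the solution is harmonic for (3.3), so the maximum principle keeps $\nabla\Phi$ in $\bar I$. Parabolic scaling gives the derivative bounds in (4.4). The equation then gives $|\Phi_t|\le K/\sqrt{1-t}$, and hence the first bound. These bounds allow us to remove the mollification.

The difference of two solutions satisfies a linear equation without zeroth order term, and tends to zero uniformly as $t\to1$. It therefore vanishes. Continuous dependence follows by compactness.

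For convexity we use the standard argument on the least eigenvalue $\lambda$ of $D^2\Phi$. Differentiating (3.2) twice in a unit direction $e$ gives

$$\big(\partial_t+\tfrac12a:D^2+b\cdot\nabla\big)\Phi_{ee}+\sum_j(\partial_{x_j}a:D^2\Phi_e)\Phi_{je}+\sum_{j,l}\big(\tfrac12\partial_{x_jx_l}a:D^2\Phi-\partial_{x_jx_l}k\big)\Phi_{je}\Phi_{le}=0.$$

A test function touching $\lambda$ from below also touches $\Phi_{ee}$ from below, where $e$ is an eigenvector for $\lambda$ at that point. There $\Phi_{je}=\lambda e_j$. Hence, in the viscosity sense,

$$\big(\partial_t+\tfrac12a:D^2+b\cdot\nabla\big)\lambda\le K|\lambda|$$

on each strip $[0,t]\times\mathbb R^d$ with $t<1$, and up to time $1$ for mollified data. The minimum principle gives $\lambda\ge0$ for mollified data, and therefore for all $\varphi\in\mathcal C$.

Suppose that $\varphi^*$ is finite on $I$. By (4.4), so is the conjugate of $\Phi(t,\cdot)$. Hence the range of $\nabla\Phi(t,\cdot)$ contains $I$. If $\lambda$ vanished at a point, the strong minimum principle would make it vanish identically at that time. By Sard's theorem the range would be a null set, a contradiction. Thus $D^2\Phi>0$, and the range is an open subset of $\bar I$, hence equal to $I$. ∎

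**Lemma 4.3.** *For $\varphi\in\mathcal C$ and square integrable $Y_0$, the solution of (3.3) extends continuously to time $1$, and*

$$\mathbb E[|Y_1-Y_t|^2\mid\mathcal F_t]\le K(1-t). \tag{4.5}$$

*There is a unique $\hat\varphi\in\mathcal C$ with $\nabla\hat\varphi(Y_1)\sim\nu$. It depends continuously on $\varphi$ and on the law of $Y_0$, the latter in the weak topology. Every finite convex function is almost surely differentiable at $Y_1$.*

*Proof.* By (4.4), the coefficients are Lipschitz before time $1$, and $|b|\le K/\sqrt{1-t}$. This gives (4.5). Together with the stability of Lipschitz equations, (4.5) shows that the law $\beta$ of $Y_1$ depends continuously on the data. It also shows that $\beta$ has full support, because $Y_t$ has full support for $0<t<1$.

Let $S$ be a Lipschitz hypersurface and put $r=\sqrt{1-t}$. On $[t,t+r^2/2]$, after rescaling by $r$, $Y$ is uniformly elliptic with uniformly bounded Lipschitz coefficients. So for each $L$, it ends this interval in any given ball of radius $r$, centred within $Lr$ of $Y_t$, with probability at least $c(L)>0$.

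By (4.5), with probability at least $1/2$ it then moves by less than $K'r$. If $L$ is large, depending only on $K'$ and the Lipschitz constant of $S$, the ball can be chosen at distance more than $K'r$ from $S$. Hence $\mathbb P(Y_1\in S\mid\mathcal F_t)\le1-c(L)/2$ for all $t<1$. Lévy's zero–one law gives $\beta(S)=0$.

A finite convex function is differentiable outside countably many Lipschitz hypersurfaces. Brenier's theorem therefore applies [16]: some convex $\hat\varphi$ has a gradient pushing $\beta$ to $\nu$, and this gradient is $\beta$-almost everywhere unique. Since $\beta$ has full support, $\hat\varphi$ is finite, has its subgradients in $\bar I$, and is unique up to a constant.

Finally, suppose that $\beta_n\to\beta$ and $\hat\varphi_n\to\bar\varphi$. If $y_n\to y$ and $\bar\varphi$ is differentiable at $y$, then subgradients of $\hat\varphi_n$ at $y_n$ converge to $\nabla\bar\varphi(y)$. So $\nabla\bar\varphi$ pushes $\beta$ to $\nu$, and $\bar\varphi=\hat\varphi$. ∎

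*Proof of Theorem 4.1 in setting (B).*

*Step 1: A penalised fixed point.* Let $X\sim\mu$ and $\varepsilon>0$. For $\varphi\in\mathcal C$, define $Y_0$ by

$$\nabla\Phi(0,Y_0)+\varepsilon Y_0=X.$$

By convexity this has a unique solution, which is bounded and continuous in $\varphi$. Lemma 4.3 now gives a continuous map $\varphi\mapsto\hat\varphi$ of $\mathcal C$ into itself, and Schauder's theorem gives a fixed point.

At the fixed point, $M_t=\nabla\Phi(t,Y_t)$ is a bounded martingale with $M_0=X-\varepsilon Y_0$. The convex functions $\Phi(t,\cdot)$ converge uniformly to $\varphi$, which is almost surely differentiable at $Y_1$. Hence $M_1=\nabla\varphi(Y_1)\sim\nu$.

*Step 2: Bounds independent of $\varepsilon$.* Put $f=\varphi^*$. Then $f(M_1)=Y_1\cdot M_1-\varphi(Y_1)$, so $f$ is $\nu$-integrable and finite on $I$. Also $f(X)\ge Y_0\cdot X-\varphi(Y_0)$. Convex order, the martingale property and (4.5) give

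$$0\le\int f\,d(\nu-\mu)\le\mathbb E\big[(Y_1-Y_0)\cdot M_1+\varphi(Y_0)-\varphi(Y_1)\big]-\varepsilon\mathbb E|Y_0|^2\le K-\varepsilon\mathbb E|Y_0|^2. \tag{4.6}$$

In particular, $M_0\to X$ in $L^2$ as $\varepsilon\to0$.

Fix $x_0\in I$. Translate in $y$ and add a constant so that $f_\varepsilon\ge0=f_\varepsilon(x_0)$. This keeps $\varphi_\varepsilon$ in $\mathcal C$ and changes neither $M$ nor $\int f_\varepsilon\,d(\nu-\mu)$.

Every nonnegative convex $g$ satisfies $g\le K\int g\,d\nu$ on a given compact subset of $I$. Indeed, that set lies in the convex hull of finitely many barycentres of restrictions of $\nu$ to balls, and Jensen's inequality applies.

We claim that $L_\varepsilon=\int f_\varepsilon\,d\mu$ is bounded. Otherwise, by (4.6), a subsequence of $f_\varepsilon/L_\varepsilon$ converges locally uniformly on $I$ to a convex $g\ge0$ with $g(x_0)=0$ and $\int g\,d\mu=1$. Such a $g$ is not affine. Convexity along rays from $x_0$ shows that its lower semicontinuous extension is at most $\liminf f_\varepsilon/L_\varepsilon$. Fatou's lemma and (4.6) then give $\int g\,d\nu\le1$, contradicting (B).

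Hence the functions $f_\varepsilon$ are locally bounded on $I$, uniformly in $\varepsilon$.

*Step 3: Removing the penalty.* Along a subsequence, $\varphi_\varepsilon\to\varphi$ in $\mathcal C$. Since $\varphi^*\le\liminf f_\varepsilon$ is finite on $I$, Lemma 4.2 gives property 1 for the corresponding $\Phi$.

The point $Y_0^\varepsilon$ minimises the convex function $\Phi_\varepsilon(0,y)-M_0^\varepsilon\cdot y$, and the limiting function has a unique minimiser. Thus $Y_0^\varepsilon\to Y_0=H(0,\cdot)^{-1}(X)$ in probability. The continuity in Lemma 4.3 gives $\nabla\varphi(Y_1)\sim\nu$. Properties 2 and 3 follow as in Step 1. ∎

## 5. Construction of the optimiser and of a Kyle equilibrium

**Theorem 5.1.** *Assume (A) or (B). The martingale $M$ of Theorem 4.1 is optimal, and every optimal martingale has its law. The conjugate $\psi$ of $\Phi$ is a smooth solution of (3.1) on $(0,1)\times I$, and $\mathcal J(M)=\mathcal D$. On $(0,1)$, $M$ is the Markov diffusion*

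$$dM_t=\big(D^2\psi(t,M_t)\big)^{-1}\sigma(t,M_t)\,dB_t. \tag{5.1}$$

*Proof.* Property 1 and the Legendre transform give (3.1). Itô's formula gives $dM_t=D^2\Phi\,\sigma\,dB_t$, which is (5.1). Proposition 3.1 yields optimality and the value.

Let $N$ be optimal. By Proposition 3.1, it solves (5.1) until it leaves $I$, and it starts in $I$. The coefficient is smooth on $(0,1)\times I$, so solutions are locally unique. By property 2, they do not leave $I$ before time $1$. Thus $N$ is Markov on $(0,1)$ with the same transition kernels as $M$.

In (B), the coefficient is smooth up to time $0$, which finishes the proof. In (A), the kernels are stochastically increasing and preserve the mean, so they do not increase the Wasserstein distance $\mathcal W_1$. For $0<\varepsilon<t$,

$$\mathcal W_1(\operatorname{Law}N_t,\operatorname{Law}M_t)\le\mathcal W_1(\operatorname{Law}N_\varepsilon,\operatorname{Law}M_\varepsilon).$$

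The right side tends to zero with $\varepsilon$, because both initial laws are $\mu$. Hence $N$ and $M$ have the same law. ∎

**Corollary 5.1.** *Let $d=1$ and let $\mu\le_c\nu$ be arbitrary. Each problem below has a unique solution in law. It is a Markov diffusion whose volatility is smooth and nonzero on each component of $\{C_\mu<C_\nu\}$, and zero elsewhere.*

1. *The maximisation of $\mathcal J$, for square integrable $\nu$. In particular this covers (1.1) when $\sigma$ is smooth and $\sigma$, $1/\sigma$, $\sigma_x$ are bounded.*
2. *The minimisation of $\mathbb E\int_0^1(\eta_t/N_t-s(t,N_t))^2dt$, when $\nu$ is carried by $(0,\infty)$ and $\int(x+x^{-1})\,d\nu<\infty$. Here $s$ is smooth and $s$, $1/s$, $xs_x$ are bounded.*

*Proof.* 1. We use the decomposition in [9, Theorem A.4]. Let $I_j$ be the components of $\{C_\mu<C_\nu\}$. Conditionally on $N_0\in I_j$, every $N\in\mathcal M(\mu,\nu)$ has the same pair of marginals, and this pair satisfies (A) with $I=I_j$. If $N_0$ lies in no component, $N$ is constant. Since $\mathcal J$ is additive over this partition, Theorem 5.1 applies to each component separately.

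2\. The marginals determine $\mathbb E\int_0^1(\eta_t/N_t)^2dt=2\mathbb E[\log N_0-\log N_1]$. Following [7, 11], change measure with density $N_1/\mathbb EN_1$ and put $\tilde N=1/N$. This is a bijection onto a class $\mathcal M(\tilde\mu,\tilde\nu)$ with $\tilde\nu$ square integrable, and $\tilde\eta/\tilde N=\eta/N$.

The problem becomes the maximisation of $\mathcal J(\tilde N)$ with $\sigma(t,x)=s(t,1/x)$ and $k(t,x)=\frac12xs^2(t,1/x)$. These satisfy Assumption 2.1 on $J=(0,\infty)$, so part 1 applies. The inverse change of measure is a Doob transform and preserves the stated form. ∎

We turn to insider trading. In the Kyle–Back model [4], and in its extensions to stochastic liquidity [14, 22], the insider cannot influence the intensity of noise trading. We let that intensity depend on the price, which she can move.

Let $d=1$, $k=0$ and $J=\mathbb R$. Let $\nu$ be compactly supported and not a Dirac mass. The insider knows a uniform variable $U$, independent of $B$, and the asset is worth $V=Q_\nu(U)$.

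A pricing rule is a bounded smooth function $H$ on $[0,1)\times\mathbb R$ with $H_y>0$. A strategy is a process $\alpha$, progressive for the filtration of $(U,B)$, with $\int_0^1|\alpha_t|\,dt<\infty$. The total demand and the insider's profit are

$$dY_t=\alpha_t\,dt+\sigma(t,H(t,Y_t))\,dB_t,\quad Y_0=0,\qquad W=\int_0^1(V-H(t,Y_t))\alpha_t\,dt.$$

The pair $(H,\alpha)$ is an *equilibrium* if $\alpha$ maximises $\mathbb E[W\mid U]$ and $H(t,Y_t)=\mathbb E[V\mid\mathcal F_t^Y]$.

Take $\Phi$, $H$ and $\varphi$ from Theorem 4.1 in setting (B), with $\mu$ the Dirac mass at the mean of $\nu$. Translate so that the diffusion (3.3), now denoted $Y^0$, starts at $0$. Its generator is in divergence form, so its transition density $p$ satisfies (K1). Let $P$ be the distribution function of $Y_1^0$ and put $\xi=P^{-1}(U)$. Then $V=\varphi'(\xi)$ almost surely.

**Theorem 5.2.** *The pricing rule $H$ and the strategy*

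$$\alpha_t=(\sigma\sigma_x)(t,H)\,H_y(t,Y_t)+\sigma^2(t,H)\,\partial_y\log p(t,Y_t;1,\xi),\qquad H=H(t,Y_t),$$

*form an equilibrium. The total demand has the law of $Y^0$.*

*Proof.* We combine the bridge construction of [12] with the verification argument of [4].

For $\xi=z$, the equation for $Y$ has smooth coefficients on $[0,1)$. By Girsanov's theorem, its solution is the transform of $Y^0$ by the positive martingale $p(t,Y_t^0;1,z)/p(0,0;1,z)$. In particular it does not explode.

Averaging over $z$ shows that $((Y_t)_{t<1},\xi)$ has the law of $((Y_t^0)_{t<1},Y_1^0)$. Hence $Y_t\to\xi$, and $\mathbb E[V\mid\mathcal F_t^Y]=H(t,Y_t)$.

Next we check integrability. The first term of $\alpha$ is integrable because $\mathbb E\int_0^1\sigma^2H_y^2\,dt=\operatorname{Var}V$ and $H$ has bounded range. For the second, Itô's formula for $\log p$, localisation and (K1) give

$$\tfrac12\mathbb E\int_0^t\sigma^2(\partial_y\log p)^2ds\le\log\frac K{\sqrt{1-t}}-\mathbb E\log p(0,0;1,\xi)\le K\big(1+|\log(1-t)|\big).$$

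Apply the Cauchy–Schwarz inequality on the intervals $[1-2^{-n},1-2^{-n-1}]$. The expected integral of the absolute value of the second term is then at most $K\sum_{n\ge0}2^{-n/2}(1+n)^{1/2}<\infty$.

Finally, under any strategy, (3.2) gives $d\Phi(t,Y_t)=H(t,Y_t)\,dY_t$. Thus

$$W=VY_1-\varphi(Y_1)+\Phi(0,0)-\int_0^1(V-H)\sigma\,dB_t.$$

The integrand is bounded, so $\mathbb E[W\mid U]\le\varphi^*(V)+\Phi(0,0)$. Equality holds when $Y_1=\xi$. ∎

## 6. Conclusion and further remarks

The description of the Bass martingale survives the passage to a local volatility reference. The optimiser is still a monotone function of an auxiliary diffusion that has the reference volatility, evaluated at the optimiser itself. What changes is that this diffusion acquires a drift. For (1.1) on the line, the drift is $\sigma\sigma_x(H_y-1)$. It vanishes when the reference does not depend on the state, and also when the reference already fits the marginals.

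In Kyle's model the corresponding drift is $\sigma\sigma_xH_y$. Order flow therefore moves on average towards prices at which noise trading is heavier. In [12] a drift in the order flow is caused by the risk aversion of the market makers. Here it arises although every agent is risk neutral.

In one dimension, our results impose only convex order and a moment condition on the marginals. In higher dimensions we have assumed compact supports and strict convex order, whereas [6] allows unbounded marginals for a constant reference. Removing these restrictions for a general reference, and allowing that reference to degenerate, remain open.
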